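\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\RR}{{\bf R}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Xf}{X^{\flat}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[An elementary proof of the Frances--Melnick theorem]{An elementary
proof of the Frances--Melnick theorem on real-analytic, three-dimensional
Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
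\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A question of A. Lichnerowicz, settled by J. Ferrand and M. Obata, asked
whether the round sphere can be recognized from its conformal group. For a
semi-Riemannian manifold $(M,g)$, let $\Conf(M)$ be the group of
diffeomorphisms preserving the conformal class $[g]$, and let $\Conf^0(M)$ be
its identity component. A subgroup is \emph{essential} when no metric in $[g]$
is invariant under it. All manifolds in this article are connected and without
boundary.

\begin{theorem}[Ferrand \cite{ferrand}, Obata \cite{obata}]
Up to conformal diffeomorphism, the round spheres are the only compact
Riemannian manifolds of dimension at least $2$ for which $\Conf^0(M)$ is
essential.
\end{theorem}

No such global uniqueness holds in Lorentzian signature, as the examples of
C. Frances \cite{frances.examples} show. What is expected to survive is a local
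statement, which goes back to a question of G. D'Ambra and M. Gromov
\cite{dag}.

\begin{quotation}
{\bf Lorentzian Lichnerowicz Conjecture.} \emph{A compact Lorentzian manifold
of dimension at least $3$ with essential conformal group is conformally flat.}
\end{quotation}

The purpose of this article is to give a short, elementary proof of the
following case.

\begin{theorem}[Frances--Melnick \cite{fm.3d}]
\label{thm.main}
A compact, real-analytic Lorentzian $3$-manifold $(M,g)$ for which
$\Conf^0(M)$ is essential is conformally flat.
\end{theorem}

A compact group is never essential, because one can average $g$ over it. Theorem
\ref{thm.main} is therefore a consequence of the next statement, which is the
one we prove.

\begin{theorem}
\label{thm.precise}
Let $(M,g)$ be a compact, real-analytic Lorentzian $3$-manifold which is not
conformally flat, and suppose that $\Conf^0(M)$ is noncompact. Then the Cotton
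tensor has no zeros, and the whole group $\Conf(M)$ preserves a real-analytic
metric in $[g]$.
\end{theorem}

\subsection{Previous work}

The only earlier proof of theorem \ref{thm.main} that we know of is the
original one, which takes some thirty-five pages. Frances and Melnick obtain an
essential vector field from Zeghib's classification of Killing fields on
compact Lorentzian $3$-manifolds \cite{zeghib.3d}. They then give a separate
argument for each possible local centralizer of this field. Their tools include
Gromov's Frobenius and stratification theorems \cite{gromov}, holonomy
sequences in the Cartan bundle, their linearization theorem \cite{fm.normal},
and the geometry of semi-analytic sets. They also use substantial parts of the
proof by Melnick and Pecastaing \cite{mp} that compact, simply connected,
analytic Lorentzian manifolds have compact conformal group.

More recently, Dumitrescu, Frances, Melnick, Pecastaing, and Zeghib
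\cite{dfmpz} showed that on a compact, analytic Lorentzian manifold of any
dimension $n \geq 3$ which is not conformally flat, every conformal vector
field is \emph{locally} inessential. Locally homogeneous spaces are treated by
Mehidi \cite{mehidi} and by Leistner, Mehidi, and Zeghib \cite{lmz}.

None of these results is used below. We rely on two classical theorems about
Lie groups, stated in section \ref{sec.existence}, on standard local conformal
geometry, and on Sard's theorem, Poincar\'e recurrence, and Stokes' formula.

\subsection{Earlier ideas used in the proof}

From \cite{fm.3d} we take the plan of fixing one noncompact flow and testing
the Cotton tensor against its differentials, as well as the volume argument
that closes section \ref{sec.lightlike}. Lemma \ref{lem.bounded} is a pointwise
form of Zeghib's approximate stability \cite{zeghib.tgl}. The use of recurrence
in lemma \ref{lem.recurrence} is an elementary counterpart of the principle
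that recurrence produces isotropy \cite{frances.3d, fm.3d}.

Several local ingredients are familiar in mathematical physics. The two
functions of section \ref{sec.two.functions} are closely related to the first
integrals of the Kaluza--Klein reduction of the equation of conformal flatness
\cite{gijp, gk}, and to the invariants $\hat{c}$ and $\hat{k}$ in
\cite[Sec 3.1]{mps}. The extension (\ref{eq.S}) of the scalar curvature across
the zeros of a conformal factor is used by Gover in \cite{gover}. The invariant
metric of proposition \ref{prop.nonnull} can be found in \cite{medeiros}, as
can the fact that a nonsingular, lightlike conformal field in dimension $3$ is
locally parallel for a metric in the conformal class.

\subsection{Overview of the proof}

In section \ref{sec.existence} we choose a conformal vector field $X$ whose
flow has unbounded $2$-jets along every sequence of points. Section
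\ref{sec.curvature} collects local formulas. There are then two cases, and in
each of them the invariant metric is given by an explicit formula.

Section \ref{sec.nonnull} treats the case in which $X$ is not everywhere
lightlike. Sard's theorem shows that smooth invariant functions on $M$ are
constant. The scalar curvature of $g/g(X,X)$ and the twist of $X$ are only
defined where $g(X,X) \neq 0$, but two combinations of them extend smoothly to
$M$, and this suffices to make both constant. It follows that the Cotton--York
tensor $Y$ satisfies $g(X,X)^3 \la Y,Y \ra = \mbox{const} > 0$. The invariant
metric is $\la Y,Y \ra^{1/3} g$.

Section \ref{sec.lightlike} treats the case in which $X$ is everywhere
lightlike. Here $Y = \psi \, \Xf \otimes \Xf$. Recurrence yields an ordinary
differential equation for $\psi$, which forces its zero set to be empty or a
closed surface. On such a surface, Stokes' formula would provide points where
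the $2$-jets of the flow are bounded. Thus $\psi$ has no zeros, and the
invariant metric is $|\psi|^{2/5} g$.

\section{Existence of a divergent vector field}
\label{sec.existence}

Throughout, $(M,g)$ is a smooth, compact $3$-manifold of signature $(-,+,+)$.
Boundedness of vectors and linear maps refers to an auxiliary Riemannian
metric. The zero vector counts as lightlike. Here are the two classical results
that we need.

\begin{theorem}[Malcev, Iwasawa \cite{iwasawa}]
\label{thm.iwasawa}
A noncompact, connected Lie group has a closed subgroup isomorphic to $\RR$.
\end{theorem}

\begin{theorem}[see \cite{kobayashi} Thm I.3.2 and Sec IV.6]
\label{thm.proper}
The group $\Conf(M)$ is a Lie group acting properly on the bundle of conformal
$2$-frames. Thus a sequence $h_k \in \Conf(M)$, with $h_k^* g = \lambda_k^2 g$
and $\lambda_k > 0$, has a convergent subsequence as soon as there are points
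$x_k$ for which $D_{x_k} h_k$, $1/\lambda_k(x_k)$, and $d_{x_k} \lambda_k$ are
bounded.
\end{theorem}

The second sentence follows from the first because the $2$-jet of $h_k$ is
determined algebraically by $Dh_k$ and $d \lambda_k/\lambda_k$, through the
conformal change formula for the Levi-Civita connection.

Given a conformal vector field $X$, denote its flow by $\varphi^t$, and define
$\lambda_t > 0$ by $(\varphi^t)^* g = \lambda_t^2 g$.

\begin{definition}
The field $X$ is \emph{divergent} if there are no sequences $t_k \to +\infty$
and $x_k \in M$ for which $D_{x_k} \varphi^{t_k}$, $1/\lambda_{t_k}(x_k)$, and
$d_{x_k} \lambda_{t_k}$ are all bounded.
\end{definition}

This property does not depend on the choice of a smooth metric in $[g]$, and it
passes to finite covers. If $\Conf^0(M)$ is noncompact, a divergent field
exists: by theorem \ref{thm.proper}, we can take a generator of the subgroup in
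theorem \ref{thm.iwasawa}. We fix a divergent field $X$ for the rest of the
article. Unless a group is named, \emph{invariant} means invariant under its
flow. We will twice use divergence in the following form.

\begin{lemma}
\label{lem.escape}
Let $I \in C^\infty(M)$ satisfy $I \circ \varphi^t = \lambda_t^p \, I$ for all
$t$, where $p \neq 0$. If $t_k \to +\infty$ and $\varphi^{t_k}(x) \to y$ with
$I(y) \neq 0$, then $D_x \varphi^{t_k}$ is unbounded.
\end{lemma}

\begin{proof}
Necessarily $I(x) \neq 0$, and $\lambda_t^p = (I \circ \varphi^t)/I$ near $x$.
Hence $\lambda_{t_k}(x)$ has a positive limit, and a bound on
$D_x \varphi^{t_k}$ would give a bound on $d_x \lambda_{t_k}$.
\end{proof}

We also assume from now on that $M$ is oriented. This loses nothing: conformal
transformations lift to the orientation cover, and a metric invariant under the
whole conformal group of the cover descends to $M$.

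\section{Conformal curvature and local formulas}
\label{sec.curvature}

Write $\la \cdot , \cdot \ra$ for $g$ and for the products it induces on
tensors, and put $\Xf = \la X, \cdot \ra$. The cross product is defined by
$\la v \times w, z \ra = \vol(v,w,z)$. In our signature,
\begin{align*}
z \times (v \times w) &= \la z,v \ra w - \la z,w \ra v, \\
\la v \times w, v \times w \ra &= \la v,w \ra^2 - \la v,v \ra \la w,w \ra .
\end{align*}

\subsection{Cotton--York tensor}

Let $P = \Ric - \frac14 \Sc \, g$ be the Schouten tensor. The Cotton tensor $C$
and the Cotton--York tensor $Y$ are given by
$$ C(v,w,z) = (\nabla_v P)(w,z) - (\nabla_w P)(v,z) = Y(v \times w, z). $$
Classically, $Y$ is symmetric, $C$ depends only on $[g]$, and $C \equiv 0$ if
and only if $g$ is conformally flat (see \cite[Sec 28]{eisenhart}).

A tensor $T$ built naturally from $g$, $X$, and the orientation has
\emph{weight} $p$ if it becomes $a^p T$ when $g$ is replaced by $a^2 g$, for any
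function $a > 0$. In that case $(\varphi^t)^* T = \lambda_t^p \, T$. The weights
of $\Xf$, $\vol$, $Y$, and $\la Y,Y \ra$ are $2$, $3$, $-1$, and $-6$,
respectively.

\subsection{The derivative of $X$}

Since $X$ is conformal, there are a smooth function $\rho$ and a smooth vector
field $B$ such that
$$ \nabla_v X = \rho \, v + B \times v . $$
Put
$$ q = \la X,X \ra \qquad \mbox{and} \qquad \tau = \la X,B \ra . $$
Then $d \Xf = 2 \, \iota_B \vol$, so $\Xf \wedge d \Xf = 2 \tau \, \vol$. Thus
$q$ has weight $2$ and $\tau$ has weight $1$. Differentiating $q$ gives
\begin{equation}
\label{eq.dq}
\grad q = 2 (\rho X + X \times B), \qquad
\la dq,dq \ra = 4 \left( \rho^2 q + \tau^2 - q \la B,B \ra \right).
\end{equation}

We will need to compute $Y$ in two situations only.

\begin{lemma}
\label{lem.cotton}
Suppose that, on a connected open set, $X$ has no zeros and
$\nabla_v X = f \, X \times v$ for a constant $f$.
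\begin{enumerate}
\item If $q = 1$ and $\Sc$ is constant, then
$Y = c \, (3 \Xf \otimes \Xf - g)$ for a constant $c$.
\item If $q = 0$ and $f = 0$, then $Y = \psi \, \Xf \otimes \Xf$ for a function
$\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension $3$, the curvature is $R(v,w)z = z \times G(v \times w)$, where
$G$ is the Einstein tensor $\Ric - \frac12 \Sc \, g$, viewed as an endomorphism.
On the other hand, the hypothesis gives
$$ R(v,w)X = f^2 \big( (X \times v) \times w - (X \times w) \times v \big)
 = f^2 \, X \times (v \times w). $$
The symmetric endomorphism $G - f^2 \Id$ therefore takes values in $\RR X$, so
it equals $b \, \Xf \otimes X$ for a function $b$. Consequently,
$$ P = \left( f^2 + \tfrac14 \Sc \right) g + b \, \Xf \otimes \Xf
\qquad \mbox{and} \qquad - \tfrac12 \Sc = 3 f^2 + bq . $$

In case (1), $b$ is constant. Setting $\xi = v \times w$, we find
\begin{align*}
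C(v,w,z) &= b \, d\Xf(v,w) \, \Xf(z)
 + b \, \big\la \Xf(w) \nabla_v X - \Xf(v) \nabla_w X , z \big\ra \\
 &= 2bf \, \Xf(\xi) \Xf(z) - bf \, \la X \times (X \times \xi), z \ra \\
 &= bf \big( 3 \Xf(\xi) \Xf(z) - \la \xi, z \ra \big).
\end{align*}

In case (2), $\Sc = 0$ and $X$ is parallel, so
$C = (db \wedge \Xf) \otimes \Xf$. The kernel of the symmetric form $Y$ then
contains $X^\perp$, which is the claim.
\end{proof}

\section{Case $X$ is not everywhere lightlike}
\label{sec.nonnull}

Consider the invariant open set
$$ V = \{ x \in M \ : \ q(x) \neq 0 \mbox{ and } C_x \neq 0 \}. $$
If $g$ is analytic and not conformally flat, then $C \neq 0$ on a dense set, so
$V$ is nonempty unless $q \equiv 0$. The following proposition thus proves
theorem \ref{thm.precise} when $q \not\equiv 0$. It holds for smooth metrics.

\begin{proposition}
\label{prop.nonnull}
If $V \neq \emptyset$, then $\la Y,Y \ra > 0$ everywhere, and $\Conf(M)$
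preserves the metric $\la Y,Y \ra^{1/3} g$.
\end{proposition}

\subsection{Growth of the differential}

For $x \in V$, the conformal distortion
$\lambda_t(x)^2 = q(\varphi^t x)/q(x)$ is bounded above. The differential is
not:

\begin{lemma}
\label{lem.growth}
For every $x \in V$, we have $\| D_x \varphi^t \| \to \infty$ as
$t \to +\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $t_k \to +\infty$ such that $\varphi^{t_k}(x) \to y$ and
$D_x \varphi^{t_k}$ converges to a linear map $A : T_xM \to T_yM$. Then
$A^* C_y = C_x \neq 0$. Since $C$ is skew in two arguments, $A$ has rank at
least $2$, so its image is not totally isotropic. Thus
$A^* g_y = \lim \lambda_{t_k}(x)^2 g_x$ is nonzero, and $q(y) \neq 0$. This
contradicts lemma \ref{lem.escape} with $I = q$.
\end{proof}

\begin{lemma}
\label{lem.bounded}
On $V$ we have $q > 0$. Moreover, if an invariant vector field $N$ on $V$ is
orthogonal to $X$ and bounded along each orbit, then $N$ is lightlike.
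\end{lemma}

\begin{proof}
Let $x \in V$. Choose $t_k \to +\infty$ such that, for
$A_k = D_x \varphi^{t_k}$, the maps $A_k/\|A_k\|$ converge to some
$A : T_xM \to T_yM$, necessarily nonzero. The $g$-adjoints satisfy
$A_k A_k^\dagger = \lambda_{t_k}(x)^2 \, \Id$, which is bounded, so
$A A^\dagger = 0$ by lemma \ref{lem.growth}. The image of $A^\dagger$ is then a
lightlike line $L$, and $\ker A = L^\perp$. This kernel contains every $v$ for
which $A_k v$ is bounded, in particular $X(x)$ and $N(x)$. As $X(x)$ is not
lightlike, it is spacelike, and its orthogonal in $L^\perp$ is $L$.
\end{proof}

\subsection{Smooth invariant functions are locally constant}

\begin{lemma}
\label{lem.sard}
Let $\kappa$ be a smooth function on all of $M$ whose restriction to $V$ is
invariant. Then $d\kappa = 0$ on $V$.
\end{lemma}

\begin{proof}
If not, $\kappa(V)$ contains an interval, and by Sard's theorem some $x \in V$
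lies on a regular level $\Sigma$ of $\kappa$. This is a compact surface
containing the orbit of $x$. The field $N = q \grad \kappa$ is smooth on $M$
and does not depend on the metric chosen in $[g]$. On $V$ it is invariant and
orthogonal to $X$, hence lightlike by lemma \ref{lem.bounded}. It follows that
$X(x)$ and $N(x)$ form a basis of $T_x \Sigma$. Therefore $D_x \varphi^t$ is
bounded on $T_x \Sigma$.

Choose $t_k \to +\infty$ such that $x_k = \varphi^{t_k}(x)$ converges to some
$y \in \Sigma$, and put $A_k = D_x \varphi^{t_k}$. Suppose that $q(y) \neq 0$.
Then at $y$, as at each point of the orbit, $X^\perp$ is a Lorentzian plane in
which $N$ spans one lightlike line. Let $N'$ be the vector of the other
lightlike line with $d\kappa(N') = 1$. We get
$A_k N'(x) = N'(x_k) \to N'(y)$, so $A_k$ is bounded, contrary to lemma
\ref{lem.growth}. Hence $q(y) = 0$, which means that $\lambda_{t_k}(x) \to 0$.

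Because $Y$ has weight $-1$,
\begin{equation}
\label{eq.Y}
Y_x(v,w) = \lambda_{t_k}(x) \, Y_{x_k}(A_k v, A_k w).
\end{equation}
So if $Y_{x_k}(A_k v, A_k w)$ is bounded, both sides of (\ref{eq.Y}) vanish for
every $k$. Take a continuous field $W$ along $\Sigma$ with $d\kappa(W) = 1$, and
note that $A_k W(x) - W(x_k)$ is tangent to $\Sigma$. We apply (\ref{eq.Y})
three times.
\begin{itemize}
\item For $v,w \in T_x\Sigma$, the vectors $A_k v$ and $A_k w$ are bounded. So
$Y$ vanishes on $T\Sigma \times T\Sigma$, at $x$ and at every $x_k$.
\item For $v \in T_x \Sigma$, it follows that
$Y(A_k v, A_k W(x)) = Y(A_k v, W(x_k))$, which is bounded. So $Y$ vanishes on
$T\Sigma \times TM$ at the same points.
\item Finally, $Y(A_k W(x), A_k W(x)) = Y(W(x_k),W(x_k))$ is bounded. So
$Y_x(W,W) = 0$.
\end{itemize}
Thus $Y_x = 0$, which contradicts $x \in V$.
\end{proof}

\subsection{Two invariant functions, conclusion}
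\label{sec.two.functions}

On $V$, the metric $g_0 = g/q$ and the function $f = \tau/\sqrt{q}$ are
invariant. Objects attached to $g_0$ carry the index $0$. We have $q_0 = 1$ and
$\tau_0 = f$, so (\ref{eq.dq}) gives $\rho_0 = 0$ and $B_0 = fX$. In other
words,
\begin{equation}
\label{eq.twist}
\nabla^0_v X = f \, X \times_0 v .
\end{equation}

\begin{lemma}
\label{lem.constant}
The functions $f$ and $\Sc_0$ are locally constant on $V$.
\end{lemma}

\begin{proof}
For a smooth function $\sigma$, let
\begin{equation}
\label{eq.S}
S(g,\sigma) = \sigma^2 \, \Sc + 4 \sigma \Delta \sigma
 - 6 \la d\sigma, d\sigma \ra ,
\end{equation}
where $\Delta$ is the trace of the Hessian. Where $\sigma \neq 0$, this is the
scalar curvature of $\sigma^{-2} g$. Hence $S(a^2 g, a\sigma) = S(g,\sigma)$ on
the support of $\sigma$, for any function $a>0$. Off the support, both sides
are zero. Define two smooth functions on $M$ by
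$$ \kappa_1 = q \, \Sc + 2 \Delta q - 10 \rho^2 + 10 \la B,B \ra
\qquad \mbox{and} \qquad \kappa_2 = S(g,\tau). $$
On $V$ we have
$\Sc_0 = S(g,\sqrt{q}) = q \, \Sc + 2 \Delta q - \frac{5}{2q} \la dq,dq \ra$
and $\kappa_2 = S(g_0,f)$. Using (\ref{eq.dq}), and writing $N = \grad_0 f$, we
obtain
\begin{equation}
\label{eq.kappa}
\kappa_1 = \Sc_0 + 10 f^2, \qquad
\kappa_2 = f^2 \, \Sc_0 + 4 f \Delta_0 f - 6 g_0(N,N).
\end{equation}
These expressions are invariant. By lemma \ref{lem.sard}, $\kappa_1$ and
$\kappa_2$ are locally constant on $V$.

The field $N$ is invariant and orthogonal to $X$. The formula
$$ N = q \grad f = \sqrt{q} \, \grad \tau - \tfrac12 f \grad q $$
shows that it is bounded along each orbit, since $f$ is constant there. By
lemma \ref{lem.bounded}, $g_0(N,N) = 0$ on $V$.

Suppose that $N$ has no zeros on some nonempty, connected open set
$U \subset V$. Let $N'$ be the lightlike field on $U$ orthogonal to $X$ with
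$g_0(N,N') = 1$, and let $H$ be the $g_0$-Hessian of $f$. Then
$H(N,\cdot) = \frac12 d(g_0(N,N)) = 0$. Also $H(X,X) = 0$, because $Xf = 0$ and
$\nabla^0_X X = 0$. Hence
$$ \Delta_0 f = 2H(N,N') + H(X,X) = 0. $$
Now (\ref{eq.kappa}) gives $10 f^4 - \kappa_1 f^2 + \kappa_2 = 0$ on $U$, a
polynomial equation with constant coefficients. So $f$ is constant on $U$,
which is absurd. Thus $df = 0$ on $V$, and $\Sc_0 = \kappa_1 - 10 f^2$ is
locally constant as well.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop.nonnull}]
Let $V'$ be a component of $V$. By (\ref{eq.twist}) and lemma
\ref{lem.constant}, part (1) of lemma \ref{lem.cotton} applies to $g_0$ on
$V'$. The eigenvalues of $Y_0$ are thus constants $2c, -c, -c$, with $c \neq 0$
because $C \neq 0$. The function $q^3 \la Y,Y \ra$ has weight $0$, so it can be
computed with $g_0$:
$$ q^3 \la Y,Y \ra = 6c^2 > 0 \qquad \mbox{on } V'. $$
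By continuity this holds on the closure of $V'$, which is therefore contained
in $V$. Hence $V'$ is closed, and $V' = M$. The metric $\la Y,Y \ra^{1/3} g$
depends only on $[g]$, so $\Conf(M)$ preserves it.
\end{proof}

\begin{remark}
An essential one-parameter group is not relatively compact, so it is closed and
isomorphic to $\RR$, and its generator is divergent. Proposition
\ref{prop.nonnull} thus shows that a \emph{smooth}, compact Lorentzian
$3$-manifold is conformally flat on the open set where an essential conformal
vector field is not lightlike.
\end{remark}

\section{Case $X$ is everywhere lightlike}
\label{sec.lightlike}

We now assume that $g$ is analytic, $C \not\equiv 0$, and $q \equiv 0$. Being
conformal for an analytic metric, $X$ is analytic. The following proposition,
proved in the rest of this section, completes the proof of theorem
\ref{thm.precise}.

\begin{proposition}
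\label{prop.null}
We have $Y = \psi \, \Xf \otimes \Xf$ for an analytic function $\psi$. Neither
$X$ nor $\psi$ has a zero, and $\Conf(M)$ preserves the metric
$|\psi|^{2/5} g$.
\end{proposition}

We will twice use a fact of linear algebra:
\begin{itemize}
\item[$(*)$] If $\alpha$ and $\beta$ are nonzero covectors, then
$\alpha \otimes \beta + \beta \otimes \alpha$ has rank $1$ or $2$, so it is not
a multiple of $g$.
\end{itemize}

\subsection{Absence of singularities}

The next lemma could be deduced from \cite[Thm 1.2]{fm.normal}, but it has a
short direct proof.

\begin{lemma}
The field $X$ has no zeros.
\end{lemma}

\begin{proof}
Suppose that $X(x) = 0$. In an analytic chart centered at $x$, let $\bar{X}$
and $\bar{C}$ be the lowest nonzero homogeneous terms in the Taylor series of
$X$ and $C$. Take lowest-order terms in the equations $L_X g = 2\rho g$,
$g(X,X) = 0$, and $L_X C = 0$. They say that $\bar{X}$ is an everywhere
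lightlike conformal field of the Minkowski space $(\RR^3,g_x)$ which preserves
$\bar{C}$. By Liouville's theorem, $\bar{X}$ is either linear or of the form
$$ \bar{X}(z) = 2 \la e,z \ra z - \la z,z \ra e, \qquad e \neq 0. $$

If $\bar{X}$ is linear, its image is totally isotropic, so it has rank one.
By $(*)$, it cannot be conformal.

In the second case, $\la \bar{X},\bar{X} \ra = \la z,z \ra^2 \la e,e \ra$, so
$e$ is lightlike. On the half-space $\la e,z \ra < 0$, the flow of $\bar{X}$ is
then given for all $t \geq 0$ by
$$ \Phi^t(z) = \frac{z - t \la z,z \ra e}{1 - 2t \la e,z \ra}. $$
As $t \to +\infty$, it converges locally in the $C^1$ topology to a map with
values in the line $\RR e$. Since $\bar{C}$ is skew in two arguments,
$\bar{C} = \lim \, (\Phi^t)^* \bar{C} = 0$ on the half-space. This is
impossible for a nonzero polynomial tensor.
\end{proof}

\subsection{Adapted metrics and frames}

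By (\ref{eq.dq}), $\tau = 0$, so $X^\perp$ is integrable. Near each point there
are thus analytic functions $u$ and $a > 0$ with $du = a^2 \Xf$. We call such
a local metric $g_1 = a^2 g$ \emph{adapted}. It has $B_1 = 0$, because
$g_1(X,\cdot)$ is closed, and then $\rho_1 = 0$ by (\ref{eq.dq}). So $X$ is
parallel for $g_1$, and part (2) of lemma \ref{lem.cotton} applies. Returning to
$g$, we obtain
$$ Y = \psi \, \Xf \otimes \Xf $$
on all of $M$, where $\psi \not\equiv 0$ is analytic and has weight $-5$. Let
$Z$ be the zero set of $\psi$. It is compact, invariant, and nowhere dense.

Every unit vector $E \in X^\perp$ satisfies $E \times X = \pm X$, and the sign
$+$ determines $E$ modulo $X$. Choosing a complement to $\RR X$ in $X^\perp$
therefore gives a smooth global frame $(X,E,W)$ with $E \times X = X$ and
$\la E,E \ra = \la X,W \ra = 1$, the other products being zero. The flow is
conformal and preserves $X$ and the orientation. Hence there are functions
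$s_t$ such that
\begin{equation}
\label{eq.frame}
\begin{split}
D\varphi^t (X) &= X, \qquad D\varphi^t (E) = \lambda_t E + s_t X, \\
D\varphi^t (W) &= \lambda_t^2 W - \lambda_t s_t E - \tfrac12 s_t^2 X ,
\end{split}
\end{equation}
where $\lambda_t$ and $s_t$ are evaluated at the source point.

For an adapted metric $g_1 = a^2 g$, let $\psi_1 = a^{-5} \psi$ be the
corresponding coefficient of $Y_1$, and let $E_1$ be a local analytic field
congruent to $a^{-1} E$ modulo $X$. Since $X$ is a Killing field of $g_1$, we
have $X \psi_1 = 0$. Away from $Z$, put
$$ m = E_1 \big( |\psi_1|^{-1/5} \big). $$
This does not depend on the choice of $E_1$. Any other adapted metric is
$c^2 g_1$, where $c > 0$ and $dc \wedge \Xf = 0$, so that $E_1 c = 0$. This
change multiplies $|\psi_1|^{-1/5}$ by $c$ and $E_1$ by $c^{-1}$, and leaves
$m$ unchanged. Thus $m$ is a well-defined function on $M \setminus Z$. It is
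determined by $[g]$, $X$, and the orientation, so it is invariant.

\subsection{Recurrence and the zeros of $\psi$}

\begin{lemma}
\label{lem.recurrence}
On $M \setminus Z$ we have $Em = 0$.
\end{lemma}

\begin{proof}
The finite measure $|\psi|^{3/5} \vol$ has weight $0$, so it is invariant. By
Poincar\'e recurrence, if the open set $\{ Em \neq 0 \}$ is nonempty, it
contains a point $x$ such that $x_k = \varphi^{t_k}(x) \to x$ for some
$t_k \to +\infty$. Then $\lambda_{t_k}(x)^5 = \psi(x)/\psi(x_k) \to 1$.
Invariance of $m$ and (\ref{eq.frame}) give
$$ (Wm)(x) = \lambda_{t_k}(x)^2 \, (Wm)(x_k)
 - \lambda_{t_k}(x) \, s_{t_k}(x) \, (Em)(x_k). $$
As $(Em)(x_k) \to (Em)(x) \neq 0$, the sequence $s_{t_k}(x)$ is bounded, and
hence so is $D_x \varphi^{t_k}$. This contradicts lemma \ref{lem.escape} with
$I = \psi$.
\end{proof}

\begin{lemma}
\label{lem.zeros}
Let $x \in Z$, and let $u$ be as above, with $u(x) = 0$. Near $x$, the function
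$\psi$ is the product of a power $u^n$, $n \geq 1$, with a nonvanishing
analytic function.
\end{lemma}

\begin{proof}
Lemma \ref{lem.recurrence} says that $E_1 E_1 (|\psi_1|^{-1/5}) = 0$ off $Z$.
Expanding this equation, we get
$$ 5 \, \psi_1 \, E_1 E_1 \psi_1 = 6 \, (E_1 \psi_1)^2, $$
which holds across $Z$ by continuity. By analyticity, $\psi_1 = u^n \chi$ near
$x$, where $n \geq 0$ and the analytic function $\chi$ has a nonzero germ at
$x$ on the surface $\{ u = 0 \}$. Because $Xu = E_1 u = 0$, the function $\chi$
satisfies the same equation, and $X \chi = 0$.

The fields $X$ and $E_1$ span the tangent planes of $\{ u = 0 \}$, so $\chi$
does not vanish identically on the integral curve of $E_1$ through $x$. Let
$j \geq 0$ be its order of vanishing at $x$ along this curve. If $j \geq 1$,
the terms of degree $2j-2$ in the equation give $5j(j-1) = 6j^2$, which is
impossible. So $\chi(x) \neq 0$, and $n \geq 1$ because $x \in Z$.
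\end{proof}

\subsection{The function $\psi$ has no zeros}

Suppose that $Z \neq \emptyset$, and let $\Sigma$ be a component of $Z$. By
lemma \ref{lem.zeros}, $\Sigma$ is a closed, invariant surface with
$T\Sigma = X^\perp$, along which the order $n$ is constant. We will contradict
the divergence of $X$ by controlling $\lambda_t$, $D\varphi^t$, and
$d\lambda_t$ at suitable points of $\Sigma$.

\subsubsection*{The distortion}

Near $\Sigma$, let $r = \pm |\psi|^{1/n}$, with the sign of the local functions
$u$ vanishing on $\Sigma$. These signs agree, because each $du$ is a positive
multiple of $\Xf$. By lemma \ref{lem.zeros}, $r$ is a smooth defining function
for $\Sigma$. It has weight $-\nu$, where $\nu = 5/n > 0$. At points of
$\Sigma$ we have $dr = c \, \Xf$, for a positive function $c$ on $\Sigma$ of
weight $-\nu - 2$. For the duration of this subsection, replace $g$ by a smooth
metric in $[g]$ for which $c = 1$, and take the frame $(X,E,W)$ with respect to
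this metric. The relation $c \circ \varphi^t = \lambda_t^{-\nu-2} c$ becomes
$$ \lambda_t = 1 \qquad \mbox{on } \Sigma . $$

\subsubsection*{The differential}

Let $(\theta,\eta)$ be the coframe of $\Sigma$ dual to $(X,E)$. By
(\ref{eq.frame}),
$$ (\varphi^t)^* \eta = \eta \qquad \mbox{and} \qquad
(\varphi^t)^* \theta = \theta + s_t \, \eta , $$
so the area form $\omega = \theta \wedge \eta$ is invariant. Write
$d\theta = b \, \omega$. Then $L_X \theta = b \, \eta$, whence
$\partial_t s_t = b \circ \varphi^t$. By Stokes' formula,
$$ \frac{d}{dt} \int_\Sigma s_t \, \omega = \int_\Sigma b \, \omega
= \int_\Sigma d\theta = 0 . $$
Since $s_0 = 0$, each $s_t$ has mean zero, and so vanishes at some point
$x_t \in \Sigma$. There $D_{x_t} \varphi^t$ is the identity matrix in the frame
$(X,E,W)$. In particular, it is bounded independently of $t$.

\subsubsection*{The derivative of the distortion}

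The form $\Xf - dr$ vanishes at every point of $\Sigma$, so
$\Xf = dr + r \beta$ for a smooth $1$-form $\beta$ defined near $\Sigma$. Pull
this identity back by $\varphi^t$, writing $\lambda$ for $\lambda_t$:
$$ \lambda^2 (dr + r \beta)
= d(\lambda^{-\nu} r) + \lambda^{-\nu} r \, (\varphi^t)^* \beta . $$
After division by $r$, this reads
$$ \frac{\lambda^2 - \lambda^{-\nu}}{r} \, dr
+ \nu \lambda^{-\nu-1} d\lambda
= \lambda^{-\nu} (\varphi^t)^* \beta - \lambda^2 \beta . $$
Because $\lambda = 1$ on $\Sigma$, the first term extends to $\Sigma$ with the
value $d(\lambda^2 - \lambda^{-\nu}) = (2+\nu) \, d\lambda$. Hence, as
covectors of $M$ at points of $\Sigma$,
$$ (2 + 2\nu) \, d\lambda_t = (\varphi^t)^* \beta - \beta . $$
The right-hand side is bounded at the points $x_t$.

We have shown that $D_{x_t} \varphi^t$, $1/\lambda_t(x_t)$, and
$d_{x_t} \lambda_t$ all stay bounded as $t \to +\infty$. Since $X$ is
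divergent, we conclude that $Z = \emptyset$.

\subsection{The invariant metric, conclusion}

The analytic metric $g_X = |\psi|^{2/5} g$ is now defined on all of $M$, and it
depends only on $[g]$ and $X$. Let $h \in \Conf(M)$. The plane field
$$ X^\perp = \{ z \ : \ C(\cdot,\cdot,z) = 0 \} $$
is preserved by $h$, so $h^* X = cX$ for a nonvanishing function $c$. Both $X$
and $cX$ are conformal, and
$$ L_{cX} \, g = c \, L_X g + dc \otimes \Xf + \Xf \otimes dc . $$
By $(*)$, $c$ is constant. Therefore $h^* g_X = g_{cX} = |c|^{-4/5} g_X$. The
metrics $g_X$ and $h^* g_X$ have the same finite total volume, so $|c| = 1$ and
$h$ preserves $g_X$. This proves proposition \ref{prop.null}, and with it
theorems \ref{thm.precise} and \ref{thm.main}. \qed

\end{document}
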